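# A kinetic entropy principle determining the interface temperatures during phase change

Claude

*Autonomous unpublished manuscript*

## Abstract

How closely does entropy production fix the temperatures on the two sides of an evaporating or condensing surface? Zhao and Patankar proposed that these temperatures maximize the total entropy production of the interface. We show that this maximizer is independent of the size of the system, so it cannot approach saturation at macroscale. In this work, the production in the kinetic layer next to the liquid is maximized instead, under the same far field constraints. This gives both temperatures and the phase change rate in closed form, with an error bound proved from the linearized Boltzmann equation. The result covers monatomic and polyatomic vapors, heat conduction in both phases, and general laws of molecular collision and surface scattering. The bound is optimal for the information it uses. For the standard kinetic models, the error is at most one sixth of the predicted departure from saturation, whatever the evaporation coefficient. Without linearization, we also obtain explicit entropy bounds on the pressure, mass flux and temperature jump at the surface. For a vapor between two liquid surfaces, they yield the saturation condition with an explicit error at every Knudsen number.

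## 1. Introduction

Conservation laws leave the temperatures at a liquid–vapor interface undetermined, because the energy balance is spent on the rate of phase change. Most models set both temperatures to the saturation value, although measurements show that they can differ [2,3]. Nonequilibrium thermodynamics supplies the form of the missing condition, a matrix of interfacial resistivities, but not its entries [4].

Zhao and Patankar [1] argued that the interfacial entropy production $\sigma$ has a finite maximum once the far field is fixed. They used $\sigma\ge0$ to delimit the possible states and postulated that the maximizer is observed. The postulate was compared with simulations and experiments, but it was not derived and carries no error estimate.

Kinetic theory gives the resistivities as approximations [5–7], or as numerical values for particular collision and surface models [8,9].

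The closest rigorous work is the entropy method of Bobylev, Grzhibovskis and Heintz [10] (see also [11]), recently extended to polyatomic gases by Bernhoff, Brull and Wadbro [12,13]. These authors bound the entropy produced in the kinetic (Knudsen) layer and find that the maximizer of the bound lies close to computed evaporation curves. The idea of maximizing this quantity is theirs. Their maximizers are found numerically, for complete absorption or diffuse reflection at a prescribed surface temperature. The vapor is uniform far from the surface and conducts no heat there, so the problem posed in [1] is not covered.

In this work, we solve that problem with heat conduction in both phases and a general surface law. The temperatures are confined to an explicit ellipse, whose center is the state of maximum entropy production in the layer. This ellipse lies inside the region allowed in [1] and shrinks in inverse proportion to the size of the system. We also prove that its radius cannot be reduced without further information.

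Finally, we derive entropy inequalities that hold arbitrarily far from equilibrium and use them to bound the error of the saturation assumption.

## 2. The missing interface condition

### 2.1. The problem with phase change

We use the planar, quasi-steady system of [1]. A liquid layer of thickness $L$ and a vapor layer of thickness $d$ are held at pressure $p$, with saturation temperature $T_{\rm sat}$. Their outer faces have temperatures $T_P$ and $T_W$. If $T_{SL}$ and $T_{SV}$ are the liquid and vapor temperatures at the interface, the heat fluxes delivered to it are

$$Q_L=\frac{k_L}{L}(T_P-T_{SL}),\qquad Q_V=\frac{k_V}{d}(T_W-T_{SV}).\tag{1}$$

Kinetic energy and recoil are of higher order in the evaporation flux $\dot m$ and are neglected. The balances of energy and entropy are then

$$\dot m\,(h_V-h_L)=Q_L+Q_V,\qquad \sigma=\dot m\,(s_V-s_L)-\frac{Q_L}{T_{SL}}-\frac{Q_V}{T_{SV}}.\tag{2}$$

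Two more conditions are needed to determine $T_{SL}$ and $T_{SV}$.

### 2.2. The maximum of the total entropy production

We first show that maximizing $\sigma$ does not recover saturation in large systems. Eqn. 2 can be rearranged as

$$\sigma=\dot m\left[s_V-s_L-\frac{h_V-h_L}{T_{\rm sat}}\right]+\sum_{c=L,V}Q_c\left(\frac1{T_{\rm sat}}-\frac1{T_{Sc}}\right).\tag{3}$$

Since $dh=T\,ds$ at fixed pressure, the square bracket and its first derivatives vanish at $T_{SL}=T_{SV}=T_{\rm sat}$. The gradient of $\sigma$ there is $(Q_L,Q_V)/T_{\rm sat}^2$. Saturation is therefore not a maximizer unless $T_P=T_W=T_{\rm sat}$.

Now multiply both $L$ and $d$ by a factor $a$. This divides $\sigma$ by $a$ and leaves its maximizers unchanged. If sensible heat is neglected, the bracket vanishes identically, and differentiation gives

$$T_{SL}=\sqrt{T_PT_{\rm sat}},\qquad T_{SV}=\sqrt{T_WT_{\rm sat}}\tag{4}$$

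at every scale. The algebra is that of an engine at maximum power [14]. The drift toward saturation in Fig. 2 of [1] occurs because only $d$ is increased there, while the far end of the liquid is held at $T_{\rm sat}$.

For later use, let $R$ be the specific gas constant and $j_0=p_{\rm sat}(T_{SL})/\sqrt{2\pi RT_{SL}}$. From here on, entropy production is measured in units of $Rj_0$. In linearized formulas, $j_0$ is evaluated at $T_{\rm sat}$. Define the column vectors

$$\boldsymbol\theta=\frac{(T_{SL}-T_{\rm sat},\,T_{SV}-T_{\rm sat})}{T_{\rm sat}},\qquad \mathbf I=\frac{(Q_L,Q_V)}{RT_{\rm sat}j_0},$$

and define $\boldsymbol\theta^\infty$ in the same way from $(T_P,T_W)$. Eqn. 1 becomes

$$\boldsymbol\theta=\boldsymbol\theta^\infty-D\mathbf I,\qquad D=Rj_0\,\mathrm{diag}(L/k_L,\;d/k_V).\tag{5}$$

To leading order in $\boldsymbol\theta$,

$$\sigma=\boldsymbol\theta\cdot\mathbf I=(\boldsymbol\theta^\infty-\boldsymbol\theta)^TD^{-1}\boldsymbol\theta .\tag{6}$$

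For weak driving, the region $\sigma\ge0$ is thus an ellipse with a diameter from $\mathbf 0$ to $\boldsymbol\theta^\infty$. The prediction of [1] is its center.

## 3. The entropy condition at the two-phase interface

### 3.1. The surface and the kinetic layer

Let the vapor be a dilute gas in $x>0$, viewed in the frame of the surface. Write its distribution as $M(1+\phi)$, where $M$ is the saturated Maxwellian at $T_{SL}$. The function $\phi$ depends on the reduced velocity $\mathbf c=\mathbf v/\sqrt{2RT_{SL}}$ and on the internal energy, and is symmetric about the $x$ axis.

For $c_x>0$, set $\phi_\pm=\phi(\pm c_x)$ and $\phi_{e,o}=(\phi_+\pm\phi_-)/2$. Let $\langle\cdot\rangle$ be the average over $c_x>0$ with weight $c_xM$. Let $\mathcal H$ be the Hilbert space with inner product $\langle f,g\rangle=\langle fg\rangle$.

**The surface.** An arriving molecule condenses with a probability $\alpha\ge\alpha_0>0$, which may depend on its velocity and internal energy. Otherwise it is scattered by a kernel $K$. We assume the usual reciprocity law [15], so that $K$ preserves positivity, is self-adjoint on $\mathcal H$, and satisfies $K1=1-\alpha$. The boundary condition $1+\phi_+=\alpha+K(1+\phi_-)$ is then $\phi_+=K\phi_-$. Equivalently,

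$$\phi_e=-Z\phi_o,\qquad Z=(1+K)(1-K)^{-1}.\tag{7}$$

The Schur test gives $\|K\|\le1-\alpha_0$, so $Z$ is bounded and positive definite.

The entropy produced at the surface is the entropy flux entering the gas minus that leaving the liquid:

$$\sigma_W=\langle\eta(\phi_-)\rangle-\langle\eta(\phi_+)\rangle,\qquad \eta(\phi)=(1+\phi)\ln(1+\phi)-\phi .\tag{8}$$

Eqns. 7 and 8 involve no linearization. For small $\phi$, $\sigma_W=-2\langle\phi_e,\phi_o\rangle$.

**The layer.** Until Section 4.3, we assume that $\phi$ is small near the surface and that $d$ spans many mean free paths. The far field temperatures need not be close to saturation. Then

$$c_x\,\partial_x\phi=-\mathcal L\phi .\tag{9}$$

The collision operator $\mathcal L$ is self-adjoint and nonnegative in $L^2(M)$, and is invariant under rotations and reflections. Its null space is spanned by $1$, $\mathbf c$ and $\psi=(E-h_V)/RT_{SL}$, where $E$ is the molecular energy per unit mass and $h_V$ is taken at $T_{SL}$.

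Heat conduction is described by the Chapman–Enskog function $A\in\mathcal H$. It is odd in $c_x$ and satisfies $\mathcal LA=\beta c_x\psi$ for a constant $\beta$. Set

$$(\psi_1,\psi_2)=(1,\psi),\qquad (o_1,o_2)=(c_x/\sqrt\pi,\;A),\qquad \mathcal E=\mathrm{span}(1,\psi).$$

We normalize $A$ to carry unit heat flux and no mass flux, so that $2\langle\psi_i,o_j\rangle=\delta_{ij}$. The fluxes and forces are

$$\mathbf J=\left(\frac{\dot m}{j_0},\,\frac{-Q_V}{RT_{\rm sat}j_0}\right),\qquad \mathbf X=\left(\frac{p_{\rm sat}(T_{SL})-p}{p},\,\frac{T_{SL}-T_{SV}}{T_{\rm sat}}\right).$$

Let $\Delta H$ be the latent heat and $\lambda=\Delta H/RT_{\rm sat}$. Eqn. 2 and the Clausius–Clapeyron relation give

$$\mathbf J=B\mathbf I,\qquad \boldsymbol\theta=B^T\mathbf X,\qquad B=\begin{pmatrix}1/\lambda&1/\lambda\\0&-1\end{pmatrix}.\tag{10}$$

A *layer solution* is a solution of eqns. 7 and 9 of the form

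$$\phi=-\mathbf X\cdot\boldsymbol\psi+\mathbf J\cdot\mathbf o-\beta J_2\,x\,\psi+\xi ,\tag{11}$$

where $\xi_\pm\in\mathcal H$ tend to zero as $x\to\infty$. The first three terms together solve eqn. 9 and describe the continuum vapor. Hence the correction $\xi$ also solves eqn. 9.

### 3.2. The existence of a maximum entropy production rate in the layer

We now bound the entropy production of the layer without solving for $\xi$.

The fluxes of mass, energy and momentum carried by $\xi$ are constant and vanish at infinity, so they are zero. The flux of $A\xi$ is also zero, because its derivative is $-\beta$ times the flux of $\psi\xi$. This fourth conservation law is the one used by Loyalka [5]. At $x=0$ we therefore have

$$\langle\psi_i,\xi_o\rangle=0,\qquad\langle o_i,\xi_e\rangle=0,\qquad i=1,2.\tag{12}$$

Multiplying the equation for $\xi$ by $\xi M$ and integrating gives

$$\sigma_K:=2\langle\xi_e,\xi_o\rangle_{x=0}=\frac{\int_0^\infty\!\int\xi\,\mathcal L\xi\,M}{\int_{c_x>0}c_xM}\ \ge0 .\tag{13}$$

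This is the production in the layer in excess of that due to Fourier conduction. Inserting eqn. 11 into $\sigma_W$ and using eqn. 12 shows that

$$\sigma=\mathbf X\cdot\mathbf J=\sigma_W+\sigma_K .$$

Define two symmetric matrices by

$$(\Omega_-^{-1})_{ij}=2\langle\psi_i,Z^{-1}\psi_j\rangle,\qquad(\Omega_+)_{ij}=2\langle o_i,Zo_j\rangle .\tag{14}$$

The first is independent of the collision law, and the second depends on it only through $A$. The proof below shows that $\Delta\Omega=\Omega_+-\Omega_-$ is a Gram matrix. We take it to be invertible, as it is for the models of Section 4.1. Otherwise the inequalities hold after any positive definite matrix is added to $\Omega_+$.

**Theorem 1.** *For given $\mathbf X$ and $\mathbf J$, the largest value of $2\langle\xi_e,\xi_o\rangle$ compatible with eqns. 7 and 12 is*

$$\Sigma=(\Omega_+\mathbf J-\mathbf X)^T\Delta\Omega^{-1}(\mathbf X-\Omega_-\mathbf J).\tag{15}$$

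*Every layer solution therefore satisfies $0\le\sigma_K\le\Sigma$. It also satisfies*

$$\mathbf J^T\Omega_-\mathbf J\le\sigma\le\mathbf J^T\Omega_+\mathbf J.\tag{16}$$

*Proof.* Write $(f,g)_Z=2\langle f,Zg\rangle$, and put

$$\hat o_i=Z^{-1}\sum_j(\Omega_-)_{ij}\psi_j,\qquad o_i'=o_i-\hat o_i .$$

Since $2\langle\psi_k,\hat o_i\rangle=\delta_{ki}$, we have $o'_i\in\mathcal E^\perp$. Also $(\hat o_i,\hat o_j)_Z=(\Omega_-)_{ij}$, and $(\hat o_i,f)_Z=0$ for all $f\in\mathcal E^\perp$. It follows that $\Delta\Omega_{ij}=(o'_i,o'_j)_Z$.

The first pair of conditions in eqn. 12 says that

$$\phi_o=\mathbf J\cdot\hat{\mathbf o}+u,\qquad \xi_o=u-\mathbf J\cdot\mathbf o',\qquad u\in\mathcal E^\perp .$$

By eqn. 7, the second pair says that $X_i=(\phi_o,o_i)_Z$. With $\mathbf y=\mathbf X-\Omega_-\mathbf J$, this is $y_i=(u,o'_i)_Z$. Since $\xi_o\perp\mathcal E$,

$$2\langle\xi_e,\xi_o\rangle=2\langle\phi_e,\xi_o\rangle=-(u,\,u-\mathbf J\cdot\mathbf o')_Z=\mathbf J\cdot\mathbf y-(u,u)_Z .\tag{17}$$

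Bessel's inequality gives $(u,u)_Z\ge\mathbf y^T\Delta\Omega^{-1}\mathbf y$, with equality for $u=(\Delta\Omega^{-1}\mathbf y)\cdot\mathbf o'$. This proves eqn. 15.

Finally, $\Sigma\ge0$ means $\mathbf y^T\Delta\Omega^{-1}\mathbf y\le\mathbf J\cdot\mathbf y$. The Cauchy–Schwarz inequality then gives $0\le\mathbf J\cdot\mathbf y\le\mathbf J^T\Delta\Omega\,\mathbf J$, which is eqn. 16. ∎

### 3.3. The maximum entropy principle and its error

We now impose the far field conditions of eqn. 5, so that $\Sigma$ depends only on the two interface temperatures. Define

$$r_\pm=B^T\Omega_\pm B,\qquad U_\pm=(r_\pm^{-1}+D^{-1})^{-1},\qquad \Delta U=U_+-U_-,\qquad \mathbf b=D^{-1}\boldsymbol\theta^\infty .$$

Since $r_+-r_-$ is positive definite, so is $\Delta U$.

**Theorem 2.** *The function $\Sigma$ has the unique maximizer*

$$\boldsymbol\theta^*=\tfrac12(\boldsymbol\theta_-+\boldsymbol\theta_+),\qquad\boldsymbol\theta_\pm=U_\pm\mathbf b=r_\pm(D+r_\pm)^{-1}\boldsymbol\theta^\infty .\tag{18}$$

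*The temperatures of every layer solution that meets the far field conditions satisfy*

$$(\boldsymbol\theta-\boldsymbol\theta^*)^T\Delta U^{-1}(\boldsymbol\theta-\boldsymbol\theta^*)+\sigma_K\le\tfrac14\,\mathbf b^T\Delta U\,\mathbf b .\tag{19}$$

*If $\Omega_+\le\gamma\,\Omega_-$, then*

$$\|\boldsymbol\theta-\boldsymbol\theta^*\|\le\frac{\gamma-1}{\gamma+1}\,\|\boldsymbol\theta^*\|,\qquad\|\mathbf w\|^2=\mathbf w^T(U_++U_-)^{-1}\mathbf w .\tag{20}$$

*Proof.* By eqn. 10, $\Sigma=(r_+\mathbf I-\boldsymbol\theta)^T(r_+-r_-)^{-1}(\boldsymbol\theta-r_-\mathbf I)$. Eqn. 5 gives $\boldsymbol\theta-r_\pm\mathbf I=r_\pm U_\pm^{-1}(\boldsymbol\theta-\boldsymbol\theta_\pm)$. Moreover,

$$r_+(r_+-r_-)^{-1}r_-=(r_-^{-1}-r_+^{-1})^{-1}=(U_-^{-1}-U_+^{-1})^{-1}=U_+\Delta U^{-1}U_- .$$

Therefore

$$\Sigma=(\boldsymbol\theta_+-\boldsymbol\theta)^T\Delta U^{-1}(\boldsymbol\theta-\boldsymbol\theta_-).\tag{21}$$

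Completing the square gives eqns. 18 and 19.

If $\Omega_+\le\gamma\Omega_-$, then $U_+\le\gamma U_-$. Equivalently, $\Delta U\le\varepsilon(U_++U_-)$ with $\varepsilon=(\gamma-1)/(\gamma+1)$. Using this on both sides of eqn. 19 gives eqn. 20. ∎

Eqn. 19 supplies an error bar for each observable. For any vector $\mathbf w$,

$$|\mathbf w\cdot(\boldsymbol\theta-\boldsymbol\theta^*)|\le\tfrac12\sqrt{(\mathbf w^T\Delta U\mathbf w)(\mathbf b^T\Delta U\mathbf b)} .\tag{22}$$

The choices $\mathbf w=(1,0)$, $(0,1)$ and $D^{-1}(1,1)/\lambda$ bound the errors in $T_{SL}/T_{\rm sat}$, $T_{SV}/T_{\rm sat}$ and $\dot m/j_0$, respectively.

The ellipse $\Sigma\ge0$ lies inside the ellipse $\sigma\ge0$, because $\Sigma\ge0$ implies eqn. 16. When the system is enlarged by a factor $a$, $\mathbf b$ falls as $1/a$ and $U_\pm\le r_+$. Both $\boldsymbol\theta^*$ and its error are then $O(1/a)$, whereas the ellipse $\sigma\ge0$ does not shrink at all.

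### 3.4. Optimality of the error bound

Let $C=c_p/R\ge5/2$ be the reduced heat capacity of the vapor. For the BGK model, and for monatomic Maxwell molecules and the Shakhov model,

$$A=\frac{c_x\psi}{\sqrt\pi\,C}.\tag{23}$$

**Theorem 3.** *Fix any surface kernel $K$ as in Section 3.1. There is a family of collision operators $\mathcal L_t$, $t>0$, with the properties assumed there and with the same thermal conductivity, all obeying eqn. 23. Their layer solutions satisfy $\boldsymbol\theta\to\boldsymbol\theta_+$ as $t\to0$ and $\boldsymbol\theta\to\boldsymbol\theta_-$ as $t\to\infty$.*

The proof is in Section 7.1. The two limits are opposite ends of a diameter of the ellipse. Thus no rule based only on $K$, $A$ and the data of Section 2 can guarantee a smaller error than $\boldsymbol\theta^*$ in the metric of eqn. 19.

## 4. Results

### 4.1. Explicit interface temperatures

Consider a Maxwell surface, for which $\alpha$ is constant. A fraction $\chi$ of the reflected molecules leaves diffusely and the rest specularly. The operator $Z$ equals $z_1$ on constants and $z_2$ on their orthogonal complement, where

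$$z_1=\frac{2-\alpha}{\alpha},\qquad z_2=\frac{2-\omega}{\omega},\qquad\omega=\alpha+\chi-\alpha\chi .$$

With eqn. 23 and $\nu=C-\tfrac12$, the moments in Section 7.2 give

$$\Omega_\pm=z_2\,\Omega^0_\pm+\frac{z_1-z_2}{2}\begin{pmatrix}1&0\\0&0\end{pmatrix},\tag{24}$$

$$\Omega_-^0=\frac12\begin{pmatrix}1+\frac1{4\nu}&\frac1{2\nu}\\[2pt]\frac1{2\nu}&\frac1\nu\end{pmatrix},\qquad\Omega_+^0=\frac2\pi\begin{pmatrix}1&\frac1{2C}\\[2pt]\frac1{2C}&\frac{4C+3}{4C^2}\end{pmatrix}.\tag{25}$$

Section 7.2 also shows that $\Omega_+^0\le\frac75\Omega_-^0$ for every $C\ge5/2$. Since $z_1\ge z_2$, the same holds for $\Omega_\pm$, and eqn. 20 becomes

$$\|\boldsymbol\theta-\boldsymbol\theta^*\|\le\tfrac16\|\boldsymbol\theta^*\| .\tag{26}$$

The constant is independent of $\alpha$, $\chi$, the heat capacity, the layer thicknesses and the far field temperatures. For other collision laws, such as hard spheres, only the entries of $\Omega_+^0$ that contain $A$ change.

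For a monatomic vapor with $\chi=1$, the mean of $\Omega_-$ and $\Omega_+$ has the entries

$$\bar\Omega_{11}=\frac1\alpha-\frac{23}{32}+\frac1\pi,\qquad\bar\Omega_{12}=\frac1{16}+\frac1{5\pi},\qquad\bar\Omega_{22}=\frac18+\frac{13}{25\pi}.$$

These are the approximate coefficients of Cipolla, Lang and Loyalka [6], while $\Omega_-$ is the Schrage-type approximation [7]. Theorem 1 shows that the former maximize $\Sigma$ at fixed fluxes and have a known error, and that the latter is a rigorous lower bound.

As an illustration, take the conditions of Fig. 2 in [1]: $p=1$ atm, $T_P=T_{\rm sat}=373.15$ K, $T_W=550$ K and $L=0.1$ m. Choose $d=1$ mm, $\alpha=1$ and a steam-like model fluid with

- $R=461.5$ J/(kg K), $\lambda=13.1$ and $C=4$;
- $k_V=0.03$ W/(m K) and $k_L=0.68$ W/(m K).

Then $D_{22}\approx1500$, $(r_-)_{22}\approx0.135$ and $(r_+)_{22}\approx0.181$. Eqn. 22 places $T_{SV}-T_{\rm sat}$ between $0.015$ and $0.022$ K, and $T_{SL}$ within $0.001$ K of saturation. Eqn. 4 instead gives a jump of 80 K.

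### 4.2. Surfaces with unknown properties

A bound survives even if $\alpha$ is unknown. Suppose only that $K$ is a nonnegative operator, as every Maxwell kernel is. Then $Z\ge1$, so $\Omega_-\ge\Omega_-^0$, and eqn. 16 gives

$$\sigma\ge\frac12\left[J_1^2+\frac{(J_2+J_1/2)^2}{C-1/2}\right]\tag{27}$$

for every collision law. This inequality needs only the bulk properties used in [1]. It is strictly stronger than $\sigma\ge0$ whenever heat or mass crosses the interface.

### 4.3. Interfaces far from equilibrium

We now drop the linearization and allow any distribution of arriving molecules with finite relative entropy. The classical result is $\sigma_W\ge0$ [16]. The next theorem, proved in Section 7.3, shows how $\sigma_W$ limits the state of the interface.

Let $P$ be the normal momentum flux of the vapor at the surface, and set

$$z=\frac{2-\alpha_0}{\alpha_0},\qquad\bar\alpha=\langle\alpha\rangle,\qquad\delta=\sqrt{2z\sigma_W/\pi}.$$

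**Theorem 4.** *For every surface kernel of Section 3.1,*

$$1-\delta\le\frac{P}{p_{\rm sat}(T_{SL})}\le1+\delta+\frac\pi8\delta^2,\tag{28}$$

$$\sigma_W\ge\bar\alpha\,\eta\!\left(-\frac{\dot m}{\bar\alpha j_0}\right).\tag{29}$$

*Suppose also that the vapor is calorically perfect. Let $N$ and $\vartheta$ be the flux and the mean energy of the arriving molecules, each divided by its value in saturated vapor at $T_{SL}$. Then*

$$\sigma_W\ge\alpha_0\left[\eta(N-1)+\nu N(\vartheta-1-\ln\vartheta)\right].\tag{30}$$

Since $\vartheta T_{SL}$ is the effective temperature of the arriving vapor, eqn. 30 bounds the temperature jump.

As an application, consider steady evaporation and condensation between two planar liquid surfaces at temperatures $T_1\ge T_2$. The vapor obeys the nonlinear Boltzmann equation, so $P$ is constant across the gap. We neglect the specific volume of the liquid, and assume that $\Delta H\ge\Delta H_0$ on an interval containing $T_1$, $T_2$ and $T_{\rm sat}(P)$. Let $q$ bound the magnitudes of the conductive fluxes in the liquid at both surfaces. Put $p_i=p_{\rm sat}(T_i)$ and

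$$\mu=\frac{2z}{\pi}\,\frac{q\sqrt{2\pi RT_1}}{P\,\Delta H_0}.$$

**Theorem 5.** *If $\mu\ln(p_1/p_2)\le1$, then for any collision law and any gap width,*

$$\left|\frac1{T_i}-\frac1{T_{\rm sat}(P)}\right|\le\frac{5\mu R}{\Delta H_0},\qquad i=1,2.\tag{31}$$

*Proof.* Let $J_E$ be the constant energy flux from surface 1 to surface 2. The entropy flux in liquid at temperature $T$ is $\dot ms_L+(J_E-\dot mh_L)/T$. The dimensional entropy production of the gap and both surfaces is therefore

$$\int_{T_2}^{T_1}\frac{J_E-\dot mh_L(T)}{T^2}\,dT\le\frac{qR}{\Delta H_0}\ln\frac{p_1}{p_2}.$$

The inequality uses the Clausius–Clapeyron relation and the fact that the numerator lies between the two conductive fluxes.

Put $\ell_i=\ln(P/p_i)$ and $\zeta_i=\delta_ie^{-\ell_i/2}$. At surface $i$ we have $j_0\ge Pe^{-\ell_i}/\sqrt{2\pi RT_1}$. The production in the gap is nonnegative by the H-theorem, so

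$$\zeta_1^2+\zeta_2^2\le\mu(\ell_2-\ell_1)\le1.\tag{32}$$

We claim that $|\ell|\le2\zeta$ at each surface. If $\ell\le0$, eqn. 28 gives $2\sinh(|\ell|/2)\le\zeta$, which suffices. If $\ell>0$, it gives

$$1-e^{-\ell}-\zeta e^{-\ell/2}\le\pi\zeta^2/8 .$$

The left side increases strictly with $\ell$. At $\ell=2\zeta$, with $\zeta\le1$, it equals

$$e^{-\zeta}(2\sinh\zeta-\zeta)\ge\zeta(1+\zeta^2/3)e^{-\zeta}\ge\frac{4\zeta}{3e}\ge\frac{\pi\zeta^2}8 .$$

This proves the claim.

Eqn. 32 now gives $\ell_1^2+\ell_2^2\le4\mu(\ell_2-\ell_1)$, that is, $(\ell_1+2\mu)^2+(\ell_2-2\mu)^2\le8\mu^2$. Hence $|\ell_i|\le(2+2\sqrt2)\mu\le5\mu$. The Clausius–Clapeyron relation converts this into eqn. 31. ∎

Eqn. 32 also gives $\sigma_W=O(\mu^2)$ as $\mu\to0$, so $\vartheta-1=O(\mu)$ by eqn. 30. If the liquid layers are thickened at fixed pressure and bounded temperatures, $q$ tends to zero. Both sides of each interface must then approach saturation. No scale-invariant rule that predicts a departure from saturation is compatible with this limit.

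## 5. Discussion

Eqns. 6 and 21 have the same form. Formally, the principle of [1] is the case $r_-=0$, $r_+=\infty$ of Theorem 2: it selects the center of the admissible region when nothing but the second law is known. The surface law and the four constraints of eqn. 12 replace these extremes by matrices that differ by a factor of at most $7/5$ for the standard models. The geometry resembles the hypercircle method of Prager and Synge [17]. The two extremes and their mean are also analogous to the classical estimates $2/3$, $3/4$ and $17/24$ in the scalar Milne problem [18].

This comparison shows when the total production can give the right answer. For weak driving, its maximizer obeys $\boldsymbol\theta=D\mathbf I$, so the interface must offer the same resistance as the bulk. Eqn. 16 then requires

$$\mathbf I^Tr_-\mathbf I\le\mathbf I^TD\mathbf I\le\mathbf I^Tr_+\mathbf I .$$

Enlarging the system multiplies $D$ by $a$ without changing the direction of $\mathbf I$. For a given surface and vapor from Section 4.1, the condition can therefore hold only over a range of sizes spanning a factor of $7/5$.

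The results have the following limits.

- Eqn. 18 needs the surface law as input. Some such input is unavoidable, since the lower bound $\Omega_-$ grows without limit as $\alpha\to0$.
- The vapor is dilute and the surface law is reciprocal. Of the results above, only Section 2.2 applies to freezing.
- The operators of Theorem 3 are kinetic models. Further knowledge of a particular gas can narrow the ellipse.
- Theorems 4 and 5 are a priori estimates and do not assert the existence of steady solutions. For a diffuse surface facing a uniform half-space, they do not supersede the numerically evaluated regions of [10,12,13].
- No comparison with measurements is made. A measured jump outside the ellipse would point to the assumed $K$ or $A$, the model assumptions or the measurement, since the layer equation itself is not approximated.

## 6. Conclusion

Maximizing the entropy production of the kinetic layer closes the liquid–vapor phase change problem with a proved error. It gives both interface temperatures and the mass flux explicitly, recovers saturation in large systems, and is optimal for the data it uses. Far from equilibrium, the entropy produced at the surface still controls the departure from saturation.

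## 7. Methods

### 7.1. Proof of Theorem 3

Let $\Pi$ be the projection onto the collision invariants. We use the standard solvability of the Milne problem for the BGK operator $1-\Pi$ [19]. For each $g\in\mathcal H$, the equation $c_x\partial_xF=-(1-\Pi)F$ has a unique solution with $F_+(0)=g$ that tends to an element of $\mathcal E$ at infinity.

As in eqn. 13, $2\langle F_e,F_o\rangle_{x=0}$ is the total dissipation. The linear map $S:g\mapsto F_-(0)$ is therefore a contraction. The boundary pairs $(F_e,F_o)$ form a closed, hence weakly closed, subspace $\mathcal G\subset\mathcal H\times\mathcal H$. If either member of a pair vanishes, so does the dissipation. Then $F$ is independent of $x$, so $F_e\in\mathcal E$ and $F_o=0$.

Let $\mathcal L_t$ equal $t(1-\Pi)$ on functions even in $\mathbf c$ and $t^{-1}(1-\Pi)$ on odd functions. This two-relaxation-time operator obeys eqn. 23. Multiplying it by a constant fixes the conductivity and only rescales $x$. Separating even and odd parts shows that

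$$\phi=\mathbf J\cdot\mathbf o-\beta J_2x\psi+F_e+tF_o$$

solves eqn. 9 for $\mathcal L_t$. Eqn. 7 becomes

$$g-(tZ+1)^{-1}(tZ-1)Sg=-2(tZ+1)^{-1}Z\,\mathbf J\cdot\mathbf o .$$

Since $\|(tZ+1)^{-1}(tZ-1)\|<1$, this has a unique solution. It defines a linear law $\mathbf X=\Omega_t\mathbf J$.

Eqn. 17 and $\sigma_K\ge0$ bound $u$ uniformly in $t$. Hence the boundary values $F_e=\phi_e$ and $tF_o=\xi_o$ are bounded in $\mathcal H$.

As $t\to\infty$, $F_o\to0$, so every weak limit of $\phi_e$ lies in $\mathcal E$. Therefore $y_i=-2\langle\phi_e,o'_i\rangle\to0$ and $\Omega_t\to\Omega_-$.

As $t\to0$, the pairs $(tF_e,\xi_o)\in\mathcal G$ have first member tending to zero, so $\xi_o$ tends weakly to zero. Therefore $X_i=(\mathbf J\cdot\mathbf o+\xi_o,o_i)_Z\to(\Omega_+\mathbf J)_i$.

Finally, $\boldsymbol\theta=r_t(D+r_t)^{-1}\boldsymbol\theta^\infty$ with $r_t=B^T\Omega_tB$, which gives the stated limits. ∎

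### 7.2. Half-range moments

The moments of the normal velocity are $\langle c_x^n\rangle=\Gamma(1+n/2)$. The function $\psi$ is the sum of $c_x^2-\frac32$ and an independent variable with mean zero and variance $C-\frac32$. Hence

$$\langle\psi\rangle=-\tfrac12,\qquad\langle\psi^2\rangle=\nu+\tfrac14,\qquad\langle c_x\psi\rangle=0,$$

$$\langle c_x\psi^2\rangle=\tfrac{\sqrt\pi}2C,\qquad\langle c_x^2\psi\rangle=\tfrac12,\qquad\langle c_x^2\psi^2\rangle=C+\tfrac34 .$$

These give eqn. 25. By the proof of Theorem 1, $\mathbf J^T\Omega_-\mathbf J$ is the minimum of $(f,f)_Z$ subject to $2\langle\psi_i,f\rangle=J_i$, and $\mathbf J^T\Omega_+\mathbf J$ is its value at $f=\mathbf J\cdot\mathbf o$. Under these constraints, $(f,f)_Z=2z_2\langle f^2\rangle+\frac12(z_1-z_2)J_1^2$, which proves eqn. 24. No nonzero $\mathbf J\cdot\mathbf o$ lies in $Z^{-1}\mathcal E=\mathcal E$, so $\Delta\Omega$ is invertible.

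To compare the matrices, use the coordinates $J_1$ and $(J_2+J_1/2)/\sqrt\nu$, and put $s=1/C\le0.4$. Then $\Omega^0_-$ is half the identity and $\Omega_+^0=(2/\pi)\,m$, where

$$m_{11}=1-\frac s4+\frac{3s^2}{16},\qquad m_{22}=1+\frac s4-\frac{3s^2}8,\qquad m_{12}^2=\frac9{64}s^3\left(1-\frac s2\right).$$

On this range, $1.099-m_{11}\ge0.42s$ and $1.099-m_{22}\ge0.057$, while $m_{12}^2\le0.018s$. The product of the first two bounds exceeds the third, so $m\le1.099$ as a matrix. Thus $\Omega^0_+\le(4/\pi)(1.099)\,\Omega_-^0\le\frac75\Omega_-^0$.

### 7.3. Proof of Theorem 4

Let $K'$ be a self-adjoint, positivity-preserving kernel with $K'1\le1$. Let $\Phi\ge0$ be convex with $\Phi(0)=0$. Jensen's inequality gives $\Phi(K'f)\le K'\Phi(f)$, so

$$\langle\Phi(K'f)\rangle\le\langle(K'1)\,\Phi(f)\rangle\le\langle\Phi(f)\rangle .\tag{33}$$

We also use Young's inequality, valid for all real $w$:

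$$\eta(f)\ge(1+f)w-e^w+1 .\tag{34}$$

*Mass flux.* Eqn. 33 with $K'=K$ and $\Phi=\eta$ gives $\sigma_W\ge\langle\alpha\,\eta(\phi_-)\rangle$. Since $\dot m/j_0=-\langle\alpha\phi_-\rangle$, Jensen's inequality with weight $\alpha/\bar\alpha$ gives eqn. 29.

*Temperature.* For a calorically perfect gas, $E/RT_{SL}$ has a gamma distribution of shape $\nu$ under $\langle\cdot\rangle$. In eqn. 34, take $f=\phi_-$ and

$$w=\ln N-\nu\ln\vartheta+(1-1/\vartheta)E/RT_{SL}.$$

Then $\langle e^w\rangle=N$. Averaging and using $\sigma_W\ge\alpha_0\langle\eta(\phi_-)\rangle$ gives eqn. 30.

*Pressure.* Put $\kappa=1-\alpha_0$ and $K'=K/\kappa$, with $K'=0$ if $\kappa=0$. Eqn. 33 with $\Phi(v)=\eta(\kappa v)$ gives

$$\sigma_W\ge\langle G(\phi_-)\rangle,\qquad G(v)=\eta(v)-\eta(\kappa v).$$

Here $G(0)=G'(0)=0$ and

$$\frac{G''(v)}{1-\kappa^2}=\frac{1+\kappa+\kappa v}{(1+\kappa)(1+v)(1+\kappa v)} .\tag{35}$$

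Thus $G$ is convex and nonnegative, and eqn. 33 also gives $\langle G(K'\phi_-)\rangle\le\sigma_W$. For $Y=\phi_-+\phi_+=\phi_-+\kappa K'\phi_-$, convexity yields $\langle G(Y/(1+\kappa))\rangle\le\sigma_W$.

The right side of eqn. 35 is at least $1$ for $-1<v\le0$. For $v\ge0$ it is at least $1/(1+(1+\kappa)v)$, since cross-multiplication leaves the difference $\kappa v$. Let $Y^\pm\ge0$ be the positive and negative parts of $Y$. Integrating twice and using $z=(1+\kappa)/(1-\kappa)$, we obtain

$$\tfrac12\langle(Y^-)^2\rangle+\langle\eta(Y^+)\rangle\le z\sigma_W .\tag{36}$$

The momentum flux satisfies $\sqrt\pi\,(P/p_{\rm sat}-1)=\langle c_xY\rangle$. Since $\langle c_x^2\rangle=1$, the Cauchy–Schwarz inequality gives $\langle c_xY\rangle\ge-\sqrt{2z\sigma_W}$. This is the lower bound in eqn. 28.

For the upper bound, let $b_0=\sqrt\pi/4$. For $n\ge2$, the ratio of consecutive terms of $\Gamma(1+n/2)/n!$ starts at $b_0$ and decreases. For $0<\tau<1/b_0$ we therefore have

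$$\langle e^{\tau c_x}-1-\tau c_x\rangle\le\frac{\tau^2}{2(1-b_0\tau)} .$$

Eqn. 34 with $f=Y^+$ and $w=\tau c_x$, together with eqn. 36, gives

$$\langle c_xY\rangle\le\frac{z\sigma_W}{\tau}+\frac{\tau}{2(1-b_0\tau)} .$$

The infimum over $\tau$ is $\sqrt{2z\sigma_W}+b_0z\sigma_W$. Dividing by $\sqrt\pi$ completes the proof. ∎
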